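\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newcommand{\ori}{\mathord{\circlearrowleft}}

\title{The smallest order types not realizable by good covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Three pairwise intersecting members of a planar good cover that have no common point surround a hole, and the order in which they do so orients the triple. \'Agoston, Dam\'asdi, Keszegh and P\'alv\"olgyi proved that the order type of some very large point set in general position cannot be obtained in this way, and asked for the smallest size of such a point set. We show that the answer is eight. We give an explicit set of eight points whose order type is not realizable by good covers, and hence not by convex sets, and we prove that the order type of any seven points in general position is realizable by topological trees that pairwise meet exactly once. Neither proof uses a computer.
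\end{abstract}

\section{Introduction}

A \emph{total orientation} of a set is an alternating map $\ori$ from its ordered triples of distinct elements to $\{+1,-1\}$. It is a \emph{total 3-order} if
\[
\ori(ABD)=\ori(BCD)=\ori(CAD)=1\quad\text{implies}\quad \ori(ABC)=1 .
\]
The basic example is the \emph{order type} of a planar point set in general position, in which $\ori(abc)=1$ if $a,b,c$ are in counterclockwise order. All our point sets are finite and in general position. Total 3-orders go back to Knuth \cite{Knuth}, who called them interior triple systems. They also appear, as generalized signotopes, in the work of Bergold, Felsner, Scheucher, Schr\"oder and Steiner \cite{BFSSS} on drawings of complete graphs.

\'Agoston, Dam\'asdi, Keszegh and P\'alv\"olgyi obtained 3-orders from pairwise intersecting convex sets \cite{convex}, and then from good covers \cite{gc}. A family of closed planar sets is a \emph{good cover} if every non-empty intersection of its members is contractible. Suppose that any two members of a good cover meet, but no three do. For members $A,B,C$, take a closed curve that goes from $C\cap A$ to $A\cap B$ in $A$, continues to $B\cap C$ in $B$, and returns in $C$. Its winding number around the bounded component of the complement of $A\cup B\cup C$ is $\ori(ABC)$. By \cite{gc}, this defines a total 3-order. We call a point set \emph{realizable} if its order type is the 3-order of such a good cover.

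The main theorem of \cite{gc} is that some point set is not realizable. The example comes from several rounds of blow-ups and pigeonhole arguments, and its size is not computed. In the other direction, the realizations by curves and by T-shapes in \cite{gc} together cover the sets of six points. The first open problem of that paper asks for the smallest size of a non-realizable point set. We know of no later progress on it, and we determine the exact value.

\begin{thm}\label{thm:main}
Every set of at most seven points in general position is realizable by good covers. The set of the eight points
\[
(\pm10,0),\quad (0,12),\quad (0,1),\quad (\pm3,7),\quad (\pm1,4)
\]
is in general position and is not realizable by good covers.
\end{thm}

Convex sets form good covers, so the order type of these eight points is not realizable by convex sets either. The five-point example of \cite{convex} has collinear triples; in general position, the only example previously known to us was the one from \cite{gc}.

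To rule out the eight points, we show that the holes of a realization behave additively, just as the triangles of the point set do. However, the diagonals cut a convex quadrilateral into four pieces, while four trees enclose only three faces. So in each quadrilateral one piece must be missing from the realization, and we place the points so that two missing pieces account for a whole hole. For seven points, instead of going through the $135$ order types \cite{AAK}, we split the set into four and three points, realize the two parts separately, and join them by twelve wires.

The paper is organized as follows. Section~\ref{sec:hollows} studies the holes of a realization, and Section~\ref{sec:eight} treats the eight points. Section~\ref{sec:wirings} introduces wirings, which Section~\ref{sec:seven} applies to sets of seven points. Section~\ref{sec:main} completes the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:open} lists open problems.

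\section{Hollows of topological trees}\label{sec:hollows}

A \emph{topological tree} is a finite tree embedded in the plane. We use the following result.

\begin{prop}[{\cite[Section 2]{gc}}]\label{prop:trees}
A total 3-order is realizable by good covers if and only if it is realizable by topological trees such that any two have exactly one common point and no three have a common point.
\end{prop}

From now on, a \emph{realization} of a point set $P$ is such a family $(T_x)_{x\in P}$. The union $T_x\cup T_y\cup T_z$ contains a unique Jordan curve, made of one path from each tree. We have $\ori(xyz)=1$ exactly when the paths in $T_x,T_y,T_z$ follow each other counterclockwise.

Fix a realization of $P$. Let $H(xyz)$ be the set of points that are inside this Jordan curve and lie on no tree of the realization. Apart from the removal of the trees, this is the \emph{hollow} of \cite{gc}, and we keep the name. Hollows are non-empty, since a finite union of arcs is nowhere dense. In this section all triangles and polygons have their vertices in $P$. A triangulation need not use all the points of $P$ that it covers.

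\begin{lem}\label{lem:additive}
Let $\mathcal T$ be a triangulation of a convex polygon $K$, and let $u$ be a point on none of the trees. The number of triangles $\tau\in\mathcal T$ with $u\in H(\tau)$ depends only on $K$ and $u$.
\end{lem}

\begin{proof}
Choose a root in each tree. Let $\pi_{xy}$ be the path in the tree $T_x\cup T_y$ from the root of $T_x$ to the root of $T_y$. The closed walk $\pi_{xy}\pi_{yz}\pi_{zx}$ consists of one walk in each of $T_x,T_y,T_z$, joining the points where that tree meets the other two. Each of these walks is homotopic in its tree to the path with the same ends. Hence, if $\ori(xyz)=1$, the winding number of $\pi_{xy}\pi_{yz}\pi_{zx}$ around $u$ is $1$ for $u\in H(xyz)$, and $0$ otherwise.

Add these winding numbers over the triangles of $\mathcal T$, each taken counterclockwise. The path of an inner edge occurs once in each direction and cancels. What remains is the winding number of the closed walk given by the sides of $K$.
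\end{proof}

Functions on triangles that are additive in this sense are familiar from the theory of chambers and virtual chambers of a point configuration; see \cite{DHSS}.

\begin{cor}\label{cor:hollows}
The following hold.
\begin{enumerate}
\item[(a)] If $\tau'\subset\tau$ are triangles, then $H(\tau')\subset H(\tau)$.
\item[(b)] If two triangles have disjoint interiors and lie in a common triangle $\tau$, then their hollows are disjoint.
\item[(c)] If $abcd$ is a convex quadrilateral, then $H(abc)\cup H(acd)=H(abd)\cup H(bcd)$.
\end{enumerate}
\end{cor}

\begin{proof}
For (a) and (b), extend the smaller triangle or triangles to a triangulation of $\tau$, and compare it with the triangulation $\{\tau\}$. For (c), compare the two triangulations given by the diagonals.
\end{proof}

The diagonals cut a convex quadrilateral $abcd$ into four \emph{quarters}, one at each side. The quarter at $ab$ is the intersection of the triangles $abc$ and $abd$. We call it \emph{missing} if $H(abc)\cap H(abd)=\emptyset$, and similarly for the other sides.

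\begin{lem}\label{lem:missing}
A convex quadrilateral that is contained in a triangle has a missing quarter. A missing quarter has no point of $P$ in its interior.
\end{lem}

\begin{proof}
Let the quadrilateral be $abcd$. The union $T_a\cup T_b\cup T_c\cup T_d$ is a connected plane graph obtained from four trees by identifying six pairs of vertices. It has two more edges than vertices, so by Euler's formula it has three bounded faces.

By Corollary~\ref{cor:hollows}(b), $H(abc)\cap H(acd)=H(abd)\cap H(bcd)=\emptyset$. Thus the sets
\[
H(abc)\cap H(abd),\quad H(abc)\cap H(bcd),\quad H(acd)\cap H(bcd),\quad H(acd)\cap H(abd)
\]
are pairwise disjoint. Their points lie in bounded faces. Points from two different sets lie in different faces, since they are not inside the same Jordan curves. Hence one of the four sets is empty.

If $x\in P$ is in the interior of the quarter at $ab$, then $\emptyset\ne H(abx)\subset H(abc)\cap H(abd)$ by Corollary~\ref{cor:hollows}(a).
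\end{proof}

\section{A non-realizable set of eight points}\label{sec:eight}

Name the points of Theorem~\ref{thm:main} as follows; see Figure~\ref{fig:eight}.
\begin{gather*}
a=(-10,0),\quad b=(0,12),\quad c=(10,0),\quad d=(0,1),\\
e=(-3,7),\quad f=(3,7),\quad g=(1,4),\quad h=(-1,4).
\end{gather*}
No three of them are collinear, and their convex hull is the triangle $abc$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.4]
\coordinate (a) at (-10,0); \coordinate (b) at (0,12);
\coordinate (c) at (10,0); \coordinate (d) at (0,1);
\coordinate (e) at (-3,7); \coordinate (f) at (3,7);
\coordinate (g) at (1,4); \coordinate (h) at (-1,4);
\fill[black!15] (b)--(e)--(0,5.385)--cycle;
\draw[dotted] (b)--(a)--(c);
\draw[thick] (b)--(e)--(d)--(c)--cycle;
\draw (b)--(d) (e)--(c);
\foreach \v in {a,b,c,d,e,f,g,h} \fill (\v) circle (5pt);
\node[left] at (a) {$a$}; \node[above] at (b) {$b$};
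\node[right] at (c) {$c$}; \node[left] at (d) {$d$};
\node[below left] at (e) {$e$}; \node[left] at (f) {$f$};
\node[below right] at (g) {$g$}; \node[above] at (h) {$h$};
\end{tikzpicture}
\caption{The eight points. The shaded quarter of $bedc$ must be missing.}
\label{fig:eight}
\end{figure}

\begin{prop}\label{prop:eight}
The set $\{a,b,c,d,e,f,g,h\}$ is not realizable.
\end{prop}

\begin{proof}
Suppose that it has a realization. The quadrilateral $bedc$ is convex, with diagonals meeting at $(0,70/13)$, and it lies in $abc$. Its quarters at $bc$, $cd$ and $de$ contain $f$, $g$ and $h$, respectively. By Lemma~\ref{lem:missing}, the quarter at $be$ is missing. The same argument applies to the mirror image $bfda$, so
\[
H(bed)\cap H(bec)=\emptyset\qquad\text{and}\qquad H(bfd)\cap H(bfa)=\emptyset .
\]
The triangle $bef$ lies in both $bec$ and $bfa$. By Corollary~\ref{cor:hollows}(a), $H(bef)$ is therefore disjoint from $H(bed)$ and from $H(bfd)$. But $bedf$ is a convex quadrilateral, so $H(bef)\subset H(bed)\cup H(bfd)$ by Corollary~\ref{cor:hollows}(c). Thus $H(bef)$ is empty, a contradiction.
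\end{proof}

\section{Wirings}\label{sec:wirings}

In this section a set $P$ of seven points is split into a set $I$ of four points and a set $O$ of three points.

A \emph{block} $[xy]$ stands for an arbitrary, possibly empty, word in the letters $x$ and $y$. A \emph{pattern} is a sequence of blocks. A word \emph{fits} a pattern if some cyclic shift of the word has that form. We attach the following patterns to $I$ and $O$:
\begin{align}
&[ab][bd][bc][cd][da][ac] &&\text{if $I$ is a counterclockwise convex quadrilateral $abcd$,}\label{pat:convex}\\
&[oa][ab][ob][bc][oc][ca] &&\text{if $I$ is a counterclockwise triangle $abc$ with $o$ inside,}\label{pat:nonconvex}\\
&[pq][pr][qr] &&\text{if $O=\{p,q,r\}$ and $\ori(pqr)=1$.}\label{pat:triangle}
\end{align}
In \eqref{pat:convex}, any vertex may play the role of $a$.

\begin{lem}\label{lem:words}
If a word fits a pattern of $I$, then $I$ has a realization in an upper half-plane that meets the boundary line only in leaves, each belonging to one tree, such that the labels of these leaves spell the word from left to right. The same holds for $O$ and a lower half-plane.
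\end{lem}

\begin{proof}
We first realize $I$ inside a convex polygon so that the points $T_x\cap T_y$ lie on the boundary, in the counterclockwise order given by the blocks $[xy]$ of the pattern.

For \eqref{pat:convex}, take a convex hexagon with vertices $v_{ab},v_{bd},v_{bc},v_{cd},v_{da},v_{ac}$ in counterclockwise order, and the polygonal paths
\[
T_a=v_{da}v_{ac}v_{ab},\quad T_b=v_{ab}v_{bd}v_{bc},\quad T_c=v_{bc}v_{cd}v_{ac},\quad T_d=v_{bd}v_{cd}v_{da}.
\]
Any two of them meet only at the vertex named after them. The cycles of the triples $abc$, $abd$, $acd$ and $bcd$ visit vertices of the hexagon in counterclockwise order, so these triples are positive, as required. For \eqref{pat:nonconvex}, let $T_a,T_b,T_c$ be the sides of a triangle in counterclockwise order, and let $T_o$ join its center to the midpoints of the sides.

Place the polygon above the line, and mark one point on the line for each letter of the word. If the letter belongs to the block $[xy]$, join its point to $T_x\cap T_y$ by an arc, and add the arc to the tree of that letter. The two cyclic orders agree, so the arcs can be drawn above the line and outside the polygon, with disjoint interiors. This creates no new intersections or cycles.

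For $O$, let $T_p,T_q,T_r$ be the sides of a triangle in counterclockwise order. Its corners, in clockwise order, correspond to the blocks of \eqref{pat:triangle}. Place it below the line and add arcs in the same way.
\end{proof}

\begin{defi}
Consider an ordering of the twelve symbols $x_p$, where $x\in I$ and $p\in O$. Its \emph{upper word} is the sequence of the main letters, and its \emph{lower word} is the sequence of the subscripts. The ordering is a \emph{wiring} if, for all distinct $x,y\in I$ and distinct $p,q\in O$,
\begin{enumerate}
\item[(W1)] $x_p$ precedes $y_p$ if and only if $\ori(pxy)=-1$;
\item[(W2)] $x_p$ precedes $x_q$ if and only if $\ori(xpq)=1$.
\end{enumerate}
\end{defi}

If $p$ is outside the convex hull of $I$, the \emph{view} $V_p$ is the word that lists $I$ from left to right, that is, clockwise, as seen from $p$. Condition (W1) says that the symbols with subscript $p$ spell $V_p$.

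\begin{lem}\label{lem:glue}
Let $O=\{p,q,r\}$ with $\ori(pqr)=1$. Consider an ordering that satisfies \textup{(W1)} and whose upper word fits a pattern of $I$. Then $P$ is realizable in each of the following cases.
\begin{enumerate}
\item[(a)] The ordering is a wiring, and its lower word fits $[pq][pr][qr]$.
\item[(b)] The set $I$ lies inside the triangle $pqr$, the symbols $x_p,x_q,x_r$ come in this order for every $x\in I$, and in the lower word every $p$ precedes every $r$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By Lemma~\ref{lem:words}, realize $I$ above a horizontal strip and $O$ below it, so that the leaves spell the upper and the lower word. Join corresponding leaves by segments across the strip, which we call wires, and add the wire of $x_p$ to $T_p$. Now any two of the seven trees meet exactly once, and no three meet. Triples within $I$ or within $O$ have the right orientation.

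The cycle of any other triple consists of two wires, a path above the strip and a path below it. It is counterclockwise when it goes down the left wire and up the right wire. Thus, if $x_p$ precedes $y_p$, then $T_p,T_y,T_x$ follow each other counterclockwise. If $x_p$ precedes $x_q$, then $T_x,T_p,T_q$ do. By (W1) and (W2), these are the required orientations.

(b) Realize $I$ above the strip as before. Enclose this drawing in a large triangle whose base lies on the lower boundary of the strip. Let $T_p$, $T_q$ and $T_r$ be its left side, base and right side. Cut the ordering into a first part without the subscript $r$ and a second part without the subscript $p$. Join the leaves of the first part to the left corner and those of the second part to the right corner by segments. Again, add each wire to the tree of its subscript.

The argument of (a) applies to every triple except those of the form $x,r,p$ with $x\in I$. The cycle of such a triple goes up the right side of the large triangle, down its left side, and back through its interior. Its orientation is therefore $1$, which equals $\ori(xrp)$ because $x$ is inside $pqr$.
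\end{proof}

We use some abbreviations. In a view, $(xy)$ stands for either $xy$ or $yx$. In an ordering, $(xy)_p$ stands for $x_p$ and $y_p$ in the order given by $V_p$, and similarly for three letters; $V_p$ stands for all four symbols with subscript $p$. A starred symbol is printed twice, and we keep the one copy that agrees with the prescribed orders.

\section{Sets of seven points}\label{sec:seven}

Let $P$ be a set of seven points. Let $p,q,r\in P$ and $I=P\setminus\{p,q,r\}$ satisfy
\[
\ori(pqr)=\ori(xpq)=\ori(xqr)=1\quad\text{for all }x\in I.
\]
We call $(p,q,r)$ a \emph{frame} if $\ori(xrp)=1$ for all $x\in I$, and an \emph{ear} if $\ori(xpr)=1$ for all $x\in I$. So a frame is a triangular convex hull, and an ear is a triple of consecutive hull vertices that span an empty triangle.

Call an ordering \emph{good} if it interleaves $V_p,V_q,V_r$, has $x_p,x_q,x_r$ in this order for every $x$, and has an upper word that fits a pattern of $I$. By Lemma~\ref{lem:glue}, a good ordering whose lower word has every $p$ before every $r$ proves realizability for both frames and ears. For ears, it is enough that the lower word fits $[pq][pr][qr]$.

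\begin{obs}\label{obs:ear}
If $(p,q,r)$ is an ear and $x$ precedes $y$ in both $V_p$ and $V_r$, then $x$ precedes $y$ in $V_q$.
\end{obs}

\begin{proof}
The vector $q-x$ is a positive combination of $p-x$ and $r-x$.
\end{proof}

Let $o$ be the intersection of the diagonals if $I$ is in convex position, and the inner point of $I$ otherwise. The $k\in\{2,3\}$ lines that join $o$ to the hull vertices of $I$ cut the plane into sectors $S_0,\dots,S_{2k-1}$, numbered counterclockwise. The \emph{code} of $(p,q,r)$ lists the indices of the sectors that contain $p$, $q$ and $r$.

Turn a ray from $o$ counterclockwise from $p$ to $q$, then to $r$, and then back to $p$. Suppose that it advances by $s$, $t$ and $u$ sectors, so that $s+t+u=2k$. For an ear we have $s+t\le k$, and for a frame we have $s,t,u\le k$. Realizability is invariant under reflection, and reflecting $P$ while exchanging the names $p$ and $r$ exchanges $s$ and $t$. The names in a frame can also be shifted cyclically. So we may assume that
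\begin{equation}\label{eq:normal}
s\le t\ \text{ for an ear,}\qquad s\le t\le u\ \text{ for a frame.}
\end{equation}

\begin{lem}\label{lem:convex}
If $P$ has a frame or an ear for which $I$ is in convex position, then $P$ is realizable.
\end{lem}

\begin{proof}
Label $I$ counterclockwise as $abcd$, so that $p$ is in the sector $S_0$ containing the side $bc$. The views from $S_0$, $S_1$ and $S_2$ have the forms $(ab)(cd)$, $(bc)(da)$ and $(cd)(ab)$. By \eqref{eq:normal}, a frame has code $002$ or $012$, and an ear has one of these codes or $000$ or $001$. Take the following orderings.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
\text{code}&\text{ordering}&\text{upper word}\\ \hline
002&(ab)_p(ab)_q(cd)_p(cd)_q(cd)_r(ab)_r&[ab][cd][ab]\\
012&(ab)_p\,d_p^*\,c_p\,(bc)_q\,d_p^*\,c_r^*\,(da)_q\,d_r\,c_r^*\,(ab)_r&[ab][bd][bc][cd][da][ac][ab]\\ \hline
000&(ab)_p(ab)_q(ab)_r(cd)_p(cd)_q(cd)_r&[ab][cd]\\
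001&(ab)_p(ab)_q\,d_p^*\,d_q^*\,c_p\,c_q\,(bc)_r\,d_p^*\,d_q^*\,(da)_r&[ab][bd][bc][da]
\end{array}
\]
In the last row, $d_q$ could precede $d_p$ only if $c$ preceded $d$ in $V_p$ but not in $V_q$. Observation~\ref{obs:ear} excludes this, as $c$ precedes $d$ in $V_r$. So all four orderings are good. In the first two rows every subscript $p$ precedes every subscript $r$. In the last two rows the lower word has the form $[pq][pr][qr]$.
\end{proof}

\begin{prop}\label{prop:frameear}
If $P$ has a frame or an ear, then $P$ is realizable.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:convex}, we may assume that $I$ is a counterclockwise triangle $abc$ with $o$ inside. A sector determines which of $a,b,c$ precede $o$ in a view. Number the sectors so that the views from $S_0,\dots,S_5$ have the forms
\[
ao(bc),\quad (ab)oc,\quad bo(ca),\quad (bc)oa,\quad co(ab),\quad (ca)ob .
\]
By shifting the names $a,b,c$ cyclically, we can assume $p\in S_0\cup S_1$. A reflection, followed by exchanging the names $a$ and $c$, turns $S_j$ into $S_{1-j}$, with indices modulo $6$. So if $s=t$, we can even assume $p\in S_0$. With \eqref{eq:normal}, the possible codes are
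\begin{align*}
\text{for a frame:}\quad&003,\ 114,\ 013,\ 124,\ 024;\\
\text{for an ear:}\quad&000,\ 001,\ 112,\ 002,\ 113,\ 003,\ 114,\ 012,\ 013,\ 124 .
\end{align*}
We note one consequence of Observation~\ref{obs:ear}. For an ear with code $012$ or $013$ and $V_p=aocb$, the letter $b$ precedes $c$ in $V_q$, and hence in $V_r$. So in this case
\begin{equation}\label{eq:Vr}
V_r\in\{boac,\ boca,\ bcoa\}.
\end{equation}

Consider the following orderings.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l|l}
&\text{code}&\text{further condition}&\text{ordering}\\ \hline
1&024,\ 124&&V_p\,V_q\,V_r\\
2&002,\ 003&&a_p\,a_q\,o_p\,o_q\,(bc)_p(bc)_q\,V_r\\
3&112,\ 113,\ 114&&(ab)_p(ab)_q\,o_p\,o_q\,c_p\,c_q\,V_r\\
4&012,\ 013&V_p=aobc&a_p\,o_p\,b_p\,(ab)_q\,o_q\,c_p\,c_q\,V_r\\
5&012,\ 013&\text{ear},\ V_p=aocb,\ V_q=aboc&a_p\,a_q\,o_p\,c_p\,b_p\,b_q\,b_r\,o_q\,c_q\,(oca)_r\\ \hline
6&000&&(ao)_p(ao)_q(ao)_r(bc)_p(bc)_q(bc)_r\\
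7&001&V_r=aboc&(ao)_p(ao)_q\,a_r\,(bc)_p(bc)_q\,b_r\,o_r\,c_r\\
8&001&V_p=aobc&(ao)_p(ao)_q\,b_p\,b_q\,(ab)_r\,o_r\,c_p\,c_q\,c_r
\end{array}
\]
Each row interleaves the three views and has $x_p,x_q,x_r$ in this order. For row 5 this uses \eqref{eq:Vr}. For row 8 it uses $V_q=aobc$, which follows from Observation~\ref{obs:ear}.

The views from $S_0\cup S_1$ have the form $[ab][ob][bc]$, those from $S_2\cup S_3$ have the form $[bc][oc][ca]$, and those from $S_4$ have the form $[ca][oa][ab]$. Hence in rows 1--3 the upper word has the form $[ab][ob][bc][oc][ca][oa][ab]$. In rows 4 and 8 it has the form $[oa][ab][ob][bc][oc][ca]$, and in rows 5--7 the form $[oa][bc][oc][ca]$. All of these fit \eqref{pat:nonconvex}, so the orderings are good.

In rows 1--5 every subscript $p$ precedes every subscript $r$. Rows 6--8 concern only ears, and their lower words have the form $[pq][pr][qr]$. So $P$ is realizable in all the cases of the table. Three cases remain, and in each of them we split $P$ differently.

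\smallskip
\emph{Case 1: a frame with code $013$ and $V_p=aocb$.}
Here $V_q=(ab)oc$ and $V_r=(bc)oa$. Since $q$ sees $b,o,c$ in this order, $qcob$ is a counterclockwise convex quadrilateral. Take $I'=\{q,c,o,b\}$ and $O'=\{r,p,a\}$, and note that $\ori(rpa)=1$. The views of $I'$ from $r$, $a$ and $p$ are $q(bc)o$, $co(bq)$ and $ocbq$. As $a$ is last in $V_r$ and first in $V_p$, condition (W2) asks for the order $x_r,x_a,x_p$ for every $x\in I'$. Thus
\[
q_r\,(bc)_r\,o_r\;c_a\,o_a\;o_p\,c_p\;(bq)_a\;b_p\,q_p
\]
is a wiring. Its upper word has the form $[qc][cb][co][bq]$ and its lower word has the form $[ra][pa]$. So Lemma~\ref{lem:glue}(a) applies.

\smallskip
\emph{Case 2: an ear with code $012$ or $013$, $V_p=aocb$ and $V_q=baoc$.}
Since $p$ sees $a,o,b$ in this order, $pboa$ is a counterclockwise convex quadrilateral. Take $I'=\{p,b,o,a\}$ and $O'=\{q,r,c\}$, and note that $\ori(qrc)=1$. Using \eqref{eq:Vr}, the views of $I'$ from $q$, $r$ and $c$ are $pbao$, $pboa$ and $bpoa$. Condition (W2) asks that $x_q$ precede $x_r$ and $x_c$ for every $x\in I'$, and that $x_r$ precede $x_c$ for $x\in\{p,b\}$. For $x\in\{o,a\}$, the order of $x_r$ and $x_c$ depends on $V_r$. Thus
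\[
p_q\,b_q\;p_r\,b_r\;b_c\,p_c\;a_q\,o_q\;o_c^*\,o_r\,o_c^*\;a_c^*\,a_r\,a_c^*
\]
is a wiring. Its upper word has the form $[pb][oa]$ and its lower word has the form $[qr][qc][rc]$. So Lemma~\ref{lem:glue}(a) applies.

\smallskip
\emph{Case 3: an ear with code $001$, $V_p=aocb$ and $V_r=baoc$.}
Since $a$ is first in both $V_p$ and $V_q$, the triple $(a,p,q)$ is also an ear. The other four points form the convex quadrilateral $rcob$, because $r$ sees $b,o,c$ in this order. So Lemma~\ref{lem:convex} applies.
\end{proof}

\begin{prop}\label{prop:opposite}
If the convex hull of $P$ is a quadrilateral, and two opposite quarters of it have points of $P$ in their interiors, then $P$ is realizable.
\end{prop}

\begin{proof}
Let the hull be $abcd$, counterclockwise, with $e$ in the quarter at $ab$ and $g$ in the quarter at $cd$. Both diagonals separate $e$ from $g$, so the order type of these six points is determined. It is that of the model
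\[
a=(-10,-10),\ \ b=(10,-10),\ \ c=(10,10),\ \ d=(-10,10),\ \ e=(0,-5),\ \ g=(0,5).
\]
Let $z$ be the seventh point. The hull is the union of the triangles $abe$, $cdg$ and the convex quadrilaterals $aegd$, $ebcg$. If $z$ is in $abe$, exchange the names $z$ and $e$; if it is in $cdg$, exchange $z$ and $g$. Now $z$ is in one of the two quadrilaterals, and by symmetry we may assume that it is in $aegd$.

For $v\in\{a,d\}$, say that $z$ is \emph{above} $vx$ if $\ori(vxz)=1$, and \emph{below} $vx$ otherwise. Thus $z$ is above $ab$ and $ae$, and below $dc$ and $dg$. Our assumptions are preserved if we reflect $P$ and exchange the names $a\leftrightarrow d$, $b\leftrightarrow c$, $e\leftrightarrow g$. This symmetry exchanges above and below.

Take $I=\{c,g,e,b\}$, a counterclockwise convex quadrilateral in this order, and $O=\{d,a,z\}$. As $\ori(daz)=1$, the pattern of $O$ is $[da][dz][az]$. The views are
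\[
V_d=cgbe,\qquad V_a=gceb,\qquad V_z=(cg)(eb).
\]
For the last one, let $x\in\{c,g\}$ and $y\in\{e,b\}$. The signed area of the triangle $vxy$ is an affine function of $v$ that is non-positive at $a,e,g,d$, so it is negative at $z$. Condition (W2) says, for each $x\in I$, that $x_d$ precedes $x_a$, that $x_z$ precedes $x_d$ exactly if $z$ is above $dx$, and that $x_z$ follows $x_a$ exactly if $z$ is below $ax$.

\smallskip
\emph{Case 1: $z$ is below $ac$ or above $db$.}
By symmetry, let $z$ be below $ac$, and hence below $ag$. Take a generic directed line that has $e,b$ on its left and $d,z$ on its right; there is one close to the line $eg$. Let $U$ list $e_d,b_d,e_z,b_z$ in the order in which this line crosses the segments $ed,bd,ez,bz$. Then $U$ satisfies (W1) and (W2), and
\[
(cg)_d\,(cg)_a\,(cg)_z\;U\;(eb)_a
\]
is a wiring. Its upper word has the form $[cg][eb]$ and its lower word has the form $[da][dz][az]$.

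In the remaining cases $z$ is above $ac$ and below $db$.

\smallskip
\emph{Case 2: $z$ is below $de$ or above $ag$.}
By symmetry, let $z$ be below $de$. Then (W2) asks for the order $x_d,x_z,x_a$ for $x\in\{b,c,e\}$. If $z$ is below $ag$, then it lies in the triangle $aeg$, and so $g$ precedes $c$ in $V_z$. Therefore the following is a wiring:
\begin{align*}
&c_d\,g_d\,(cg)_z\,b_d\,e_d\,g_a\,c_a\,(eb)_z\,e_a\,b_a&&\text{if $z$ is above $ag$,}\\
&c_d\,g_d\,b_d\,e_d\,g_a\,g_z\,c_z\,c_a\,(eb)_z\,e_a\,b_a&&\text{if $z$ is below $ag$.}
\end{align*}
The upper word has the form $[cg][gb][ge][ec][eb]$, which fits \eqref{pat:convex} for the quadrilateral $gebc$. The lower word has the form $[dz][az]$.

\smallskip
\emph{Case 3: $z$ is above $de$ and below $ag$.}
Now $z$ lies in both of the triangles $aeg$ and $deg$. Together with its position relative to $ac$ and $db$, this determines the order type of $P$: it is that of the model with $z=(-1,0)$.

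Take instead $I'=\{a,e,z,d\}$, a counterclockwise convex quadrilateral in this order, and $O'=\{b,c,g\}$, with $\ori(bcg)=1$. The views of $I'$ from $b$, $c$ and $g$ are $aezd$, $eazd$ and $ezad$. Condition (W2) asks for the order $x_b,x_c,x_g$ for $x\in\{a,e,z\}$, and for the order $d_b,d_g,d_c$. Thus
\[
a_b\,e_b\,e_c\,a_c\,z_b\,z_c\,e_g\,z_g\,a_g\,d_b\,d_g\,d_c
\]
is a wiring. Its upper word has the form $[ae][ez][da]$ and its lower word has the form $[bc][bg][cg]$.

\smallskip
In all three cases $P$ is realizable by Lemma~\ref{lem:glue}(a).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The statement about eight points is Proposition~\ref{prop:eight}. Subsets of realizable sets are realizable, so it remains to consider a set $P$ of exactly seven points. Let $h$ be the number of its hull vertices. If $h=3$, then $P$ has a frame.

If $h\ge5$, consider the $h$ triangles spanned by three consecutive hull vertices. Two of them overlap only if their middle vertices are adjacent, so an inner point of $P$ lies in at most two of them. There are at most two inner points. Hence one of the triangles is empty, and $P$ has an ear.

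If $h=4$, then each of these triangles is the union of two adjacent quarters of the hull. If no two opposite quarters both contain inner points, then two adjacent quarters contain none, and again $P$ has an ear.

So in every case Proposition~\ref{prop:frameear} or Proposition~\ref{prop:opposite} applies, and $P$ is realizable. \qed

\section{Open problems}\label{sec:open}

Every total 3-order on at most five elements is realizable by convex sets \cite{convex}. Theorem~\ref{thm:main} therefore leaves three possible answers to the convex version of the problem from \cite{gc}.

\begin{prob}
Is the smallest size of a point set in general position that is not realizable by convex sets six, seven or eight?
\end{prob}

\begin{prob}
Are there only finitely many order types that are not realizable by good covers, although all their proper subsets are?
\end{prob}

\begin{prob}
Does the proportion of $n$-point order types that are realizable by good covers tend to zero?
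\end{prob}

\end{document}
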